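\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\Hp}{\mathrm{H}_{\mathrm{per}}}
\newcommand{\Ls}{\mathrm{L}^2_\sigma}
\newcommand{\cA}{\mathcal{A}}
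\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\Imp}{Im}
\newcommand{\head}[1]{\medskip\noindent{\bfseries #1}}
\newcommand{\step}[2]{\medskip\noindent\emph{\underline{Step #1}: #2}}

\begin{document}

\title[A fully averaged poroelastic plate without regularization]{Stokes Flow Coupled to a Fully Averaged Poroelastic Plate: Strong Solutions and Exponential Decay without Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

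\begin{abstract}
We study the coupling of a fully averaged poroelastic Kirchhoff plate with the time-dependent Stokes equations proposed by Brandt, \v{C}ani\'c, Scharf and Tamba\v{c}a. They obtained global strong solutions and exponential decay after adding two regularizing terms, of strengths $\eps_1,\eps_2>0$, and replacing the clamped plate by a periodic one. We remove all three assumptions.
We first show that weak solutions are unique and decay exponentially, apart from finitely many explicit modes of a periodic plate of resonant thickness, and we characterize the optimal decay rate.
For the periodic plate we then prove global strong well-posedness and exponential decay uniformly for $(\eps_1,\eps_2)\in[0,1]^2$, in a class of initial data that is necessary and sufficient when $\eps_1=\eps_2=0$.
For the clamped plate without regularization we obtain exponentially decaying strong solutions whose fluid velocity is in $\rH^{2-\delta}$ for every $\delta>0$. The endpoint $\rH^2$ fails, even for smooth compactly supported data.
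Finally, the regularized solutions converge to the unregularized one, globally in time, at the sharp rate $\sqrt{\eps_1}+\eps_2$. This settles the inviscid limit problem posed by those authors.
\end{abstract}

\maketitle

\section{Introduction}

In this work, we prove global strong well-posedness and exponential decay for a fluid--poroelastic structure interaction (FPSI) problem in which a Stokes flow is bounded by a thin permeable plate. The problem was proposed by Brandt, \v{C}ani\'c, Scharf and Tamba\v{c}a \cite{BCST}, with vessel walls and the membranes of bioartificial organs in mind. The plate is described by its displacement, the jump of the pore pressure across it, and the transverse mean of the pore pressure. All three are functions on the middle surface.

The main theorem of that paper, \cite[Thm.~5.13]{BCST}, provides a unique global strong solution which decays exponentially. It rests on three assumptions that are not part of the model: Kelvin--Voigt damping of strength $\eps_1>0$ in the plate, tangential diffusion of strength $\eps_2>0$ for the pressure jump, and periodic instead of clamped conditions at the edge of the plate. The limit $\eps_1\to0$ is stated there as an open problem. For the model itself, weak solutions were shown to exist, and to be unique if they satisfy an additional energy identity. We recall the equations in Section~\ref{sec:model}.

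In Section~\ref{sec:weak}, we prove that weak solutions are always unique and that the system is exponentially stable, uniformly in $\eps=(\eps_1,\eps_2)\in[0,1]^2$. The only exception is a finite-dimensional family of free vibrations of a periodic plate whose thickness takes one of a discrete set of values. We also characterize the optimal decay rate at $\eps=0$, and we show that the semigroup is then not analytic. Thus the maximal regularity on which \cite{BCST} relies is not available for the unregularized problem.

Section~\ref{sec:strong} contains our main results. Theorem~\ref{thm:per} gives global strong solutions and exponential decay for the periodic plate, with estimates that are uniform down to $\eps=0$. At $\eps=0$ its assumptions on the initial data are necessary. Theorem~\ref{thm:cl} treats the original problem, with a clamped plate and no regularization. The solution is again strong and decays exponentially. However, the pore pressure need not match the lateral periodicity of the fluid, and we show that this makes the $\rH^2$-regularity of the velocity fail, while $\rH^{2-\delta}$-regularity holds for every $\delta>0$.

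The principal difficulty is that, at $\eps=0$, the dissipation contains no norm of the plate displacement or velocity, and no derivative of the pore pressure. We recover the energy of the plate from the pressure equation, by means of a left inverse of the operator that couples the two. We then estimate the plate as a hyperbolic system and use parabolic regularity for the fluid alone.

Finally, in Section~\ref{sec:limit}, we show that the regularized solutions converge to the unregularized one in the strong norms, and that the worst-case error in the energy norm is of exact order $\sqrt{\eps_1}+\eps_2$.

\section{Literature review}

The Biot plate, in which the pressure still depends on the transverse variable, was justified by Marciniak-Czochra and Mikeli\'c \cite{MCM}, and its weak solutions were studied by Gurvich and Webster \cite{GW}. Weak solutions for its coupling with Stokes flow and a thick Biot layer were constructed in \cite{BCMW}. Avalos, Richard and Webster \cite{ARW} proved that this multilayered system generates a contraction semigroup. For the bulk Biot--Stokes system, generation is due to Avalos, Gurvich and Webster \cite{AGW}, and uniqueness of weak solutions to Avalos and Webster \cite{AW}. Proposition~\ref{prop:weak} below is the counterpart of these results for the fully averaged plate, and its proof uses standard arguments. For a Navier--Stokes fluid and a bulk Biot medium, Binz, Hieber and Roy \cite{BHR} obtained global strong solutions for small data. Like \cite{BCST}, which is the work closest to ours, they use Kelvin--Voigt damping.

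Without the fluid and the mean pressure, the periodic plate resembles the abstract thermoelastic system $w''+Aw=A^\alpha\theta$, $\theta'+A^\beta\theta=-A^\alpha w'$ with $(\alpha,\beta)=(\frac12,0)$. This point lies on the boundary of the region of exponential stability; see \cite{ABB,HL}, and \cite{HLY} for the regularity of the semigroup. Our multiplier adapts the nonlocal multiplier used by Avalos and Lasiecka \cite{AL} for thermoelastic plates. A vertical asymptote together with a finite accumulation point, as suggested by Section~\ref{ssec:rate}, is a known spectral pattern for the Moore--Gibson--Thompson equation \cite{MMT}. Rewriting a normal traction as a gradient body force is a familiar device for viscous free-surface flows; see Beale \cite{Bea}.

\medskip

The contributions of this work are the following.
\begin{itemize}
\item \textbf{Stability:} exponential decay without regularization, for clamped and periodic plates, and a formula for the optimal rate (Theorems~\ref{thm:stab} and~\ref{thm:rate}).
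\item \textbf{Periodic plate:} strong well-posedness for all $\eps\in[0,1]^2$, with optimal initial data at $\eps=0$ (Theorem~\ref{thm:per}, Proposition~\ref{prop:nec}). For $\eps_1,\eps_2>0$ we also remove the time regularity of the boundary datum assumed in \cite{BCST} (Corollary~\ref{cor:reg}).
\item \textbf{Clamped plate:} strong well-posedness of the original model, with the sharp Sobolev exponent for the fluid (Theorem~\ref{thm:cl}).
\item \textbf{Inviscid limit:} convergence on $[0,\infty)$ at the optimal rate (Theorem~\ref{thm:limit}).
\end{itemize}

\section{The model problem}\label{sec:model}

Let $\Gamma=(0,L)^2$ and $\T=\R^2/(L\Z)^2$. The fluid is laterally periodic and fills $\Omega_f=\T\times(-R,0)$. The plate $\Gamma$ covers the top boundary $\{z=0\}$, whose normal is $\bn=(0,0,1)$. We write $\rH^s(\Gamma)$ for Sobolev spaces on the square and $\Hp^s=\rH^s(\T)$. Spaces on $\Omega_f$ are laterally periodic by definition. On functions of $(x,y)$, $\Delta$ is the horizontal Laplacian.

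\head{The coupled system.}
The unknowns are the displacement $w$, its velocity $v$, the pressure jump $p=[q]$, the mean pressure $r=\overline q$, and the fluid velocity and pressure $\bu,\pi$. The pressure $g=q^+$ on top of the plate is given. We abbreviate the coefficients of \cite{BCST}, where $H$ is the thickness, by
\[
\rho=H\rho_p,\quad d=H^3D,\quad \gamma=H\gamma^p,\quad a=\frac{H^2\alpha^p}{12},\quad c=\frac{Hc_0^p}{12},\quad \kappa=\frac{\kappa^p}{H}.
\]
The constants $\rho,d,a,c,\kappa,\rho_f,\mu_f$ are arbitrary positive numbers, and $\beta,\gamma\ge0$. With
\[
B=a\Delta+1,\qquad \bsigma_f(\bu,\pi)=2\mu_f\boldsymbol D(\bu)-\pi\boldsymbol I,
\]
where $\boldsymbol D$ is the symmetric gradient, the equations are
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
\del_tw&=v&&\text{on }\Gamma,\\
\rho\del_tv+d\Delta^2w+\gamma w+\eps_1\Delta^2v+Bp&=0&&\text{on }\Gamma,\\
c\del_tp-Bv-\eps_2\Delta p+4\kappa p+6\kappa r+\bu\cdot\bn&=6\kappa g&&\text{on }\Gamma,\\
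12c\del_tr+6\kappa p+12\kappa r&=12\kappa g&&\text{on }\Gamma,\\
\rho_f\del_t\bu-\nabla\cdot\bsigma_f(\bu,\pi)=0,\qquad\nabla\cdot\bu&=0&&\text{in }\Omega_f.
\end{aligned}
\right.
\end{equation}
If $\bu_\tau$ denotes the tangential velocity, the coupling and no-slip conditions are
\begin{equation}\label{eq:bc}
\bsigma_f(\bu,\pi)\bn=(p-g)\bn-\beta\bu_\tau\quad\text{on }\Gamma,\qquad \bu=0\quad\text{on }\{z=-R\}.
\end{equation}

\head{Initial and boundary conditions.}
We prescribe the initial value $X_0=(w_0,v_0,p_0,r_0,\bu_0)$ of $X=(w,v,p,r,\bu)$, and we consider two cases.
\begin{itemize}
\item[(C)] \emph{Clamped plate:} $w=\del_\nu w=0$ on $\del\Gamma$, $\eps=0$ and $\gamma\ge0$. This is the model of \cite[Sec.~3]{BCST}.
\item[(P)] \emph{Periodic plate:} $w,v,p,r$ are periodic, $\eps\in[0,1]^2$ and $\gamma>0$. For $\gamma=0$, see Remark~\ref{rem:gamma}.
\end{itemize}
Any bounded range of $\eps$ could replace $[0,1]^2$. The setting of \cite[Thm.~5.13]{BCST} is (P) with $\eps_1,\eps_2>0$, $\rho=d=\kappa=L=R=1$ and $a=c=\frac1{12}$; the parameter $\eps_2$ used there is $12$ times ours.

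\head{Resonant modes.}
In case (P), $\ker B$ is spanned by the finitely many functions $e^{i\xi\cdot(x,y)}$ with $\xi\in\frac{2\pi}L\Z^2$ and $a|\xi|^2=1$. The component $w_{\rm res}$ of $w$ in $\ker B$ does not enter the last three lines of \eqref{eq:sys}, and it solves
\[
\rho w_{\rm res}''+\eps_1a^{-2}w_{\rm res}'+(da^{-2}+\gamma)w_{\rm res}=0 .
\]
It is smooth and explicit, and for $\eps_1=0$ it does not decay unless it vanishes. We split it off once and for all: \emph{in case (P), we assume $w_0,v_0\perp\ker B$.} This is no restriction unless $\pi^2H^2\alpha^p|k|^2=3L^2$ for some $k\in\Z^2$. In particular, it is no restriction in the setting of \cite[Thm.~5.13]{BCST}.

\section{Weak solutions}\label{sec:weak}

In this section, we treat (C) and (P) together. All spaces are complex, and $(\cdot,\cdot)$, $\|\cdot\|$ refer to $\rL^2(\Gamma)$ or $\rL^2(\Omega_f)$.

\subsection{Energy spaces and weak formulation}
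\

\head{The fluid.}
Let $V=\{\bu\in\rH^1(\Omega_f)^3:\nabla\cdot\bu=0,\ \bu|_{z=-R}=0\}$, and let $\Ls$ be its closure in $\rL^2(\Omega_f)^3$. By the inequalities of Korn and Poincar\'e, the form
\[
\fa(\bu,\bv)=2\mu_f(\boldsymbol D(\bu),\boldsymbol D(\bv))+\beta(\bu_\tau,\bv_\tau)_{\rL^2(\Gamma)}
\]
is coercive on $V$. It defines $S\colon V\to V'$, whose part in $\Ls$ is self-adjoint and positive definite, with $\rD(S^{1/2})=V$. Let $N\bu=\bu|_\Gamma\cdot\bn$, so that $N\colon V\to\Hp^{1/2}$ and $N^*\colon\Hp^{-1/2}\to V'$. Let $\Lambda$ be the horizontal Fourier multiplier $(1+|\xi|^2)^{1/2}$.

\begin{lem}\label{lem:N}
The operator $N^*$ is bounded from $\Hp^{1/2}$ to $\Ls$. Moreover, for $s\ge0$ and $\bu\in V$,
\[
\|N\bu\|_{\Hp^s}\le C\|\Lambda^{s+1/2}\bu\|,\qquad\|\Lambda^s\bu\|\le C\|S^{s/2}\bu\|.
\]
\end{lem}

\begin{proof}
Extend $h\in\Hp^{1/2}$ boundedly to $\tilde h\in\rH^1(\Omega_f)$. The divergence theorem gives $(h,N\bv)=(\nabla\tilde h,\bv)$ for $\bv\in V$. This proves the first claim and, by duality, $\|N\bv\|_{\Hp^{-1/2}}\le C\|\bv\|$. Both $N$ and $S$ commute with horizontal translations, hence with the projections onto Fourier modes. On the mode $\xi$, coercivity gives $S\ge C^{-1}(1+|\xi|^2)$. The two inequalities follow.
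\end{proof}

\head{The plate.}
Let $W=\rH^2_0(\Gamma)$ in case (C) and $W=\Hp^2\cap(\ker B)^\perp$ in case (P), with $\|w\|_W^2=d\|\Delta w\|^2+\gamma\|w\|^2$. Let $W_0$ be the closure of $W$ in $\rL^2=\rL^2(\Gamma)$. We use $A=d\Delta^2+\gamma\colon W\to W'$, $B\colon W\to\rL^2$ and $B^*\colon\rL^2\to W'$.

\head{The coupled problem.}
The energy space is $\cH=W\times W_0\times\rL^2\times\rL^2\times\Ls$. Its norm and the dissipation are
\begin{align*}
\|X\|_\cH^2&=\|w\|_W^2+\rho\|v\|^2+c\|p\|^2+12c\|r\|^2+\rho_f\|\bu\|^2,\\
\cD_\eps(X)&=\eps_1\|\Delta v\|^2+\eps_2\|\nabla p\|^2+\kappa\|p\|^2+12\kappa\|r+\tfrac12p\|^2+\fa(\bu,\bu).
\end{align*}
Note that $\|p\|^2+\|r\|^2+\|\bu\|_V^2\le C\cD_\eps(X)$, uniformly in $\eps$. Put $Q=\Hp^1$ if $\eps_2>0$ and $Q=\rL^2$ otherwise, and let $\cV=W\times W\times Q\times\rL^2\times V$. Let $\cZ_\eps$ be the completion of $\cV$ for the norm $(\|X\|_\cH^2+\cD_\eps(X))^{1/2}$. Thus $\cZ_\eps=\cV$ if $\eps_1>0$, while its second factor is $W_0$ if $\eps_1=0$. With pivot space $\cH$, we have $\cV\subset\cZ_\eps\subset\cH\subset\cZ_\eps'\subset\cV'$.

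Problem \eqref{eq:sys}--\eqref{eq:bc} takes the form $X'=\cA_\eps X+F(g)$, where $\cA_\eps\colon\cV\to\cV'$ and $F(g)$ are given by
\begin{equation}\label{eq:A}
\cA_\eps X=\begin{pmatrix}v\\-(Aw+\eps_1\Delta^2v+B^*p)/\rho\\(Bv+\eps_2\Delta p-4\kappa p-6\kappa r-N\bu)/c\\-(6\kappa p+12\kappa r)/(12c)\\(N^*p-S\bu)/\rho_f\end{pmatrix},\qquad
F(g)=\begin{pmatrix}0\\0\\6\kappa g/c\\\kappa g/c\\-N^*g/\rho_f\end{pmatrix}.
\end{equation}
The terms containing $A$, $B$ and $N$ are skew-symmetric. Hence, uniformly in $\eps$,
\begin{equation}\label{eq:diss}
\Rep(\cA_\eps X,X)_\cH=-\cD_\eps(X)\quad(X\in\cV),\qquad\|F(g)\|_{\cZ_\eps'}\le C\|g\|.
\end{equation}

\begin{defn}\label{def:weak}
Let $X_0\in\cH$ and $F\in\rL^1(0,T;\cH)+\rL^2(0,T;\cZ_\eps')$. A \emph{weak solution} of $X'=\cA_\eps X+F$, $X(0)=X_0$, is a function $X\in\rL^\infty(0,T;\cH)\cap\rL^2(0,T;\cZ_\eps)$ such that, for almost every $t$,
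\[
\int_0^tX\in\cV\qquad\text{and}\qquad X(t)=X_0+\cA_\eps\int_0^tX+\int_0^tF\quad\text{in }\cV'.
\]
\end{defn}

In case (C) with $F=F(g)$, this is the time-integrated form of \cite[Def.~4.1]{BCST}, in the same solution class. One obtains it by testing with $\chi(t)\Phi$ and letting $\chi$ tend to an indicator function. The condition $\int_0^tX\in\cV$ holds there because $\int_0^tv=w(t)-w_0\in W$.

\subsection{Existence and uniqueness of weak solutions}

\begin{prop}\label{prop:weak}
With domain $\rD(\cA_\eps)=\{X\in\cV:\cA_\eps X\in\cH\}$, the operator $\cA_\eps$ generates a contraction semigroup on $\cH$. For data as in Definition~\ref{def:weak} there is exactly one weak solution. It belongs to $\rC([0,T];\cH)$ and satisfies
\begin{equation}\label{eq:energy}
\|X(t)\|_\cH^2+2\int_0^t\cD_\eps(X)=\|X_0\|_\cH^2+2\Rep\int_0^t(F,X)_\cH.
\end{equation}
If $F\in\rL^1(0,T;\cH)$, it is given by Duhamel's formula.
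\end{prop}

\begin{proof}
The operator is dissipative by \eqref{eq:diss}. To solve $(1-\cA_\eps)X=\Phi\in\cH$, substitute $w=v+\Phi_1$. What remains is a variational problem for $(v,p,r,\bu)\in W\times Q\times\rL^2\times V$. On the diagonal, its form has real part $\|(v,v,p,r,\bu)\|_\cH^2+\cD_\eps(X)$, so it is coercive. The Lax--Milgram and Lumer--Phillips theorems give the semigroup.

For $X_0\in\rD(\cA_\eps)$ and $F\in\rC^1([0,T];\cH)$, Duhamel's formula gives a classical solution, which satisfies \eqref{eq:energy}. This identity bounds $X$ in $\rC([0,T];\cH)\cap\rL^2(0,T;\cZ_\eps)$ in terms of $\|X_0\|_\cH$ and the norm of $F$ in $\rL^1(\cH)+\rL^2(\cZ_\eps')$. The first row of the equation then also bounds $\int_0^tv$ in $W$. Existence and \eqref{eq:energy} for general data follow by density.

Let $X$ be a weak solution with zero data, and set $Z(t)=\int_0^tX$. Then $Z$ is Lipschitz in $\cH$, and $Z(t)\in\cV$, $Z'(t)=\cA_\eps Z(t)$ for almost every $t$. By \eqref{eq:diss}, $\|Z\|_\cH$ is nonincreasing. Hence $Z=0$ and $X=0$.
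\end{proof}

\subsection{Uniform exponential stability}
\

The damping of the plate comes from the following property of $B$.

\begin{lem}\label{lem:K}
There is a bounded operator $K\colon\rL^2\to W$ with $KBw=w$ for all $w\in W$. In case (P), it also satisfies $\|K\Delta p\|\le C\|p\|$ for $p\in\Hp^2$.
\end{lem}

\begin{proof}
In case (P), take the Fourier multiplier equal to $(1-a|\xi|^2)^{-1}$ where $a|\xi|^2\ne1$ and to $0$ elsewhere. In case (C), let $w\in\rH^2_0(\Gamma)$ and $Bw=0$. The extension of $w$ by zero lies in $\rH^2(\R^2)$ and satisfies $(1-a|\xi|^2)\hat w=0$, so $w=0$. Thus $B$ is injective. Since $\|w\|_W\le C(\|Bw\|+\|w\|)$ and $W\subset\rL^2$ is compact, $\|w\|_W\le C\|Bw\|$. Let $K$ be the orthogonal projection onto the closed range of $B$, followed by $B^{-1}$.
\end{proof}

\begin{thm}[{\bf Exponential stability}]\label{thm:stab}
In both cases there is $\mu_0>0$, independent of $\eps$, such that $\|e^{t\cA_\eps}\|\le\sqrt3\,e^{-\mu_0t}$ for all $t\ge0$.
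\end{thm}

\begin{proof}
Let $X(t)=e^{t\cA_\eps}X_0$ with $X_0\in\rD(\cA_\eps)$, write $\cD=\cD_\eps(X)$, and set
\[
\Psi_1=\rho\Rep(v,w),\qquad\Psi_2=-\rho c\Rep(Kp,v).
\]
All constants below are independent of $\eps\in[0,1]^2$. Testing the plate equation with $w$ gives
\[
\Psi_1'=\rho\|v\|^2-\|w\|_W^2-\Rep\bigl[\eps_1(\Delta v,\Delta w)+(p,Bw)\bigr]\le\rho\|v\|^2-\tfrac12\|w\|_W^2+C\cD.
\]
Applying $K$ to the equation for $p$ gives $cKp'=v+Kf$, where $f=\eps_2\Delta p-4\kappa p-6\kappa r-N\bu$. By Lemma~\ref{lem:K}, $\|Kf\|^2+\|Kp\|_W^2\le C\cD$. Testing the plate equation with $Kp\in W$, we find
\begin{align*}
\Psi_2'&=-\rho\|v\|^2-\rho\Rep(Kf,v)+c\Rep\bigl[(w,Kp)_W+\eps_1(\Delta v,\Delta Kp)+(p,BKp)\bigr]\\
&\le-\tfrac\rho2\|v\|^2+\tfrac1{16}\|w\|_W^2+C\cD.
\end{align*}
Therefore $\Psi=\Psi_1+4\Psi_2$ satisfies $\Psi'\le-\frac14\|X\|_\cH^2+C_1\cD$ and $|\Psi|\le C_1\|X\|_\cH^2$ for some $C_1$. Put $\eta=1/(2C_1)$ and $\mathcal L=\|X\|_\cH^2+\eta\Psi$. Then $\frac12\|X\|_\cH^2\le\mathcal L\le\frac32\|X\|_\cH^2$, and \eqref{eq:diss} gives $\mathcal L'\le-\frac\eta4\|X\|_\cH^2\le-\frac\eta6\mathcal L$. The claim follows with $\mu_0=\eta/12$.
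\end{proof}

\head{Weighted spaces.}
Let $\mu_*(\eps)\ge\mu_0$ be the optimal decay rate, that is, minus the growth bound of $e^{t\cA_\eps}$. For a Banach space $E$, we write $f\in\rL^m_\mu(E)$, $\rH^1_\mu(E)$ or $\rC_\mu(E)$ if $e^{\mu t}f$ is in $\rL^m(\R_+;E)$, is in $\rH^1(\R_+;E)$, or is bounded and continuous on $[0,\infty)$, respectively. We put
\[
\E_\mu(E)=\rC_\mu(E)\cap\rL^2_\mu(E).
\]

\begin{cor}\label{cor:inhom}
Let $0\le\mu<\mu_*(\eps)$. The weak solution with data $X_0$ and $F=F_1+F_2$ satisfies
\[
\|X\|_{\E_\mu(\cH)}+\|X\|_{\rL^2_\mu(\cZ_\eps)}\le C\bigl(\|X_0\|_\cH+\|F_1\|_{\rL^1_\mu(\cH)}+\|F_2\|_{\rL^2_\mu(\cZ_\eps')}\bigr).
\]
If $\mu<\mu_0$, then $C$ does not depend on $\eps$.
\end{cor}

\begin{proof}
Let $Y$ solve the same problem with $\cA_\eps-\mu-1$ in place of $\cA_\eps$. The energy identity for $e^{\mu t}Y$ has dissipation $\|e^{\mu t}Y\|_{\cZ_\eps}^2$, so it gives the estimate for $Y$. Next,
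\[
(X-Y)(t)=(\mu+1)\int_0^te^{(t-s)\cA_\eps}Y(s)\,ds.
\]
Young's convolution inequality bounds this in $\E_\mu(\cH)$. The energy identity for $e^{\mu t}(X-Y)$ then bounds it in $\rL^2_\mu(\cZ_\eps)$.
\end{proof}

\subsection{The decay rate without regularization}\label{ssec:rate}
\

Let $\eps=0$. Fast vibrations and slow consolidation turn out to be damped at the respective rates
\[
\nu_\infty=\frac{2\kappa a^2}{c(cd+a^2)},\qquad
\nu_0=\min_{(\theta_1,\theta_2)\in\R^2\setminus\{0\}}\frac{4\kappa\theta_1^2+12\kappa\theta_1\theta_2+12\kappa\theta_2^2}{(c+a^2/d)\theta_1^2+12c\theta_2^2}>0.
\]

\begin{lem}\label{lem:high}
\begin{enumerate}[(a)]
\item Suppose that $\|X_n\|_\cH=1$, $(\lambda_n-\cA_0)X_n\to0$ in $\cH$, $\Rep\lambda_n$ is bounded and $|\Imp\lambda_n|\to\infty$. Then $\Rep\lambda_n\to-\nu_\infty$.
\item There are $\lambda_n=-\nu_\infty+i\omega_n$ with $\omega_n\to\infty$ and $X_n\in\rD(\cA_0)$, bounded in $\cH$, such that $(\lambda_n-\cA_0)X_n\to0$, $\liminf\|v_n\|>0$ and $\liminf\|p_n\|>0$. Moreover, $\bu_n\to0$ in $V$, and the last component of $(\lambda_n-\cA_0)X_n$ is zero. In case (P), $X_n$ belongs to the Fourier mode $\xi=(2\pi n/L,0)$.
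\end{enumerate}
\end{lem}

\begin{proof}
We omit the index $n$. Let $R_\lambda=(\rho_f\lambda+S)^{-1}$. If $\Rep\lambda$ is bounded and $|\Imp\lambda|\to\infty$, then $\|S^{3/4}R_\lambda\|\to0$ by the spectral theorem. By Lemma~\ref{lem:N} and duality, $S^{-1/4}N^*\colon\rL^2\to\Ls$ is bounded. Hence
\begin{equation}\label{eq:R}
\|R_\lambda\|_{\Ls\to V}+\|R_\lambda N^*\|_{\rL^2\to V}\to0.
\end{equation}

(a) We use the rows of $(\lambda-\cA_0)X\to0$ in turn. The fifth row and \eqref{eq:R} give $\bu\to0$ in $V$, and the fourth gives $r\to0$. The first gives $\lambda w-v\to0$ in $W$, so $\|w\|\to0$. Dividing the third by $\lambda$, we get $cp-a\Delta w\to0$ in $\rL^2$. Finally we test the second row with $w$. Since $(\lambda v,w)=(\lambda/\bar\lambda)(v,\lambda w)=-\|v\|^2+o(1)$, this gives
\[
\rho\|v\|^2=(d+a^2/c)\|\Delta w\|^2+o(1).
\]
Consequently $1=\|X\|_\cH^2=2(d+a^2/c)\|\Delta w\|^2+o(1)$. By \eqref{eq:diss},
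\[
-\Rep\lambda=\cD_0(X)+o(1)=4\kappa\|p\|^2+o(1)=\frac{4\kappa a^2}{c^2}\|\Delta w\|^2+o(1)\to\nu_\infty.
\]

(b) The operator $\tilde A=A+B^*B/c$ is self-adjoint and positive in $W_0$, with compact resolvent. Choose eigenfunctions $\tilde A\phi=\rho\omega^2\phi$ with $\omega\to\infty$ and $\rho\omega^2\|\phi\|^2=1$. In case (P), take multiples of $e^{2\pi inx/L}$ with $n$ large. Then $(d+a^2/c)\|\Delta\phi\|^2\to1$. The operators $B^*B$ and $a^2(d+a^2/c)^{-1}\tilde A$ differ by an operator of order two, so
\[
\frac{4\kappa}{c^2}B^*B\phi=2\nu_\infty\rho\omega^2\phi+O(1)\quad\text{in }\rL^2.
\]
With $\lambda=-\nu_\infty+i\omega$, set
\[
w=\phi,\quad v=\lambda\phi,\quad p=\Bigl(\frac1c-\frac{4\kappa}{c^2\lambda}\Bigr)B\phi,\quad r=-\frac{\kappa p}{2c\lambda},\quad\bu=R_\lambda N^*p.
\]
The first and fifth rows of $(\lambda-\cA_0)X$ vanish. The third and fourth are $O(\omega^{-1}+\|\bu\|_V)$, which tends to zero by \eqref{eq:R}. The second equals
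\[
\bigl(\lambda^2+\omega^2-2\nu_\infty\omega^2/\lambda\bigr)\phi+O(\omega^{-1}).
\]
The bracket is bounded, because $\lambda^2+\omega^2=-2i\nu_\infty\omega+O(1)$ and $\omega^2/\lambda=-i\omega+O(1)$. So this row is $O(\omega^{-1})$ as well. The remaining claims can be read off from the formulas.
\end{proof}

\begin{thm}[{\bf Optimal decay rate}]\label{thm:rate}
Let $s(\cA_0)$ be the spectral bound of $\cA_0$. In both cases, $-\nu_0\in\sigma(\cA_0)$ and
\[
\mu_*(0)=\min\{\nu_\infty,-s(\cA_0)\}\le\min\{\nu_\infty,\nu_0\}.
\]
The semigroup $e^{t\cA_0}$ is not analytic, and $\cA_0$ does not have maximal $\rL^m$-regularity on $\cH$ for any $m\in(1,\infty)$.
\end{thm}

\begin{proof}
Let $\sigma>\max\{-\nu_\infty,s(\cA_0)\}$. The resolvent is bounded on $\{\Rep\lambda\ge\sigma\}$. Indeed, this follows from contractivity for $\Rep\lambda\ge1$, from continuity on compact sets, and from Lemma~\ref{lem:high}(a) elsewhere. By Lemma~\ref{lem:high}(b), there is no resolvent bound on the line $\Rep\lambda=-\nu_\infty$. Now (A1) in the appendix gives the formula for $\mu_*(0)$, and (A2) gives the last assertion.

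Let $(\theta_1,\theta_2)$ be a minimizer for $\nu_0$. Then
\[
\bigl(4\kappa-\nu_0(c+a^2/d)\bigr)\theta_1+6\kappa\theta_2=0,\qquad6\kappa\theta_1+12(\kappa-c\nu_0)\theta_2=0,
\]
so $\theta_1\neq0$, and we may take $\theta_1=1$. Choose $\phi_n\rightharpoonup0$ in $W$ with $\|\Delta\phi_n\|=1$, and put
\[
p_n=\Delta\phi_n,\quad r_n=\theta_2p_n,\quad w_n=-A^{-1}B^*p_n,\quad v_n=-\nu_0w_n,\quad\bu_n=S^{-1}N^*p_n.
\]
The embedding $\rL^2\subset W'$ and the map $N^*\colon\rL^2\to V'$ are compact. Hence $w_n+(a/d)\phi_n\to0$ in $W$ and $\bu_n\to0$ in $V$. In particular, $\|v_n\|\to0$ and $Bv_n=\nu_0(a^2/d)p_n+o(1)$. Inserting this into \eqref{eq:A} gives $(\nu_0+\cA_0)X_n\to0$, while $\|p_n\|=1$. Thus $-\nu_0\in\sigma(\cA_0)$.
\end{proof}

\section{Strong solutions}\label{sec:strong}

In this section, we show that the weak solution is strong when the data are regular enough. Uniqueness is already contained in Proposition~\ref{prop:weak}.

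\head{Outline of the proof strategy.}

{\bf Step 1.} We show that the fluid has maximal regularity as soon as $p-g$ is square integrable in time with values in $\Hp^{1/2}$. No time regularity of this traction is needed.

{\bf Step 2.} For the periodic plate, we apply the energy estimate to horizontal derivatives. An initial velocity in $V$ cannot be differentiated twice, so we first subtract its free Stokes evolution. The resulting source term has the integrable singularity $t^{-3/4}$.

{\bf Step 3.} For the clamped plate, we differentiate in time instead. Spatial regularity then comes from an ordinary differential equation for the fluid content $cp-a\Delta w$.

\subsection{The fluid subproblem}

\begin{lem}\label{lem:stat}
Let $|s|\le\frac12$, $\bff\in\Ls$, $h\in\Hp^s$ and $S\bu=\bff+N^*h$. There is a unique $\pi\in\rL^2(\Omega_f)$ such that $-\nabla\cdot\bsigma_f(\bu,\pi)=\bff$ in $\Omega_f$ and $\bsigma_f(\bu,\pi)\bn+\beta\bu_\tau=h\bn$ on $\Gamma$ in the weak sense. Moreover,
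\[
\|\bu\|_{\rH^{3/2+s}(\Omega_f)}+\|\pi\|_{\rH^{1/2+s}(\Omega_f)}\le C\bigl(\|\bff\|+\|h\|_{\Hp^s}\bigr).
\]
\end{lem}

\begin{proof}
Let $V_1=\{\bv\in\rH^1(\Omega_f)^3:\bv|_{z=-R}=0\}$. The divergence maps $V_1$ onto $\rL^2(\Omega_f)$: use $(z+R)\bn$ for constants and (A4) for functions of mean zero. Its kernel is $V$. Hence there is a unique $\pi$ with
\[
\fa(\bu,\bv)-(\pi,\nabla\cdot\bv)=(\bff,\bv)+\langle h,\bv|_\Gamma\cdot\bn\rangle\qquad(\bv\in V_1),
\]
and $\|\bu\|_{\rH^1}+\|\pi\|\le C(\|\bff\|_{V_1'}+\|h\|_{\Hp^{-1/2}})$. This gives the case $s=-\frac12$. Applied mode by mode, it also bounds $\|\Lambda\bu\|_{\rH^1}+\|\Lambda\pi\|$ by $C(\|\bff\|+\|h\|_{\Hp^{1/2}})$. The divergence condition then bounds $\del_z^2u_3$. The third momentum equation bounds $\del_z\pi$, and the other two bound $\del_z^2u_1$ and $\del_z^2u_2$. This is the case $s=\frac12$, and the rest follows by interpolation.
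\end{proof}

For $\mu\ge0$ put $S_\mu=S/\rho_f+\mu+1$. The spectral theorem gives
\begin{equation}\label{eq:smooth}
\|S^{5/4}e^{-tS_\mu}\by_0\|\le Ct^{-3/4}e^{-(\mu+1)t}\|\by_0\|_V .
\end{equation}
By (A3), the solution of $\by'+S_\mu\by=\bff$, $\by(0)=\by_0$, satisfies
\begin{equation}\label{eq:mr}
\|\by\|_{\rH^1_\mu(\Ls)}+\|S\by\|_{\rL^2_\mu(\Ls)}+\|\by\|_{\E_\mu(V)}\le C\bigl(\|\by_0\|_V+\|\bff\|_{\rL^2_\mu(\Ls)}\bigr).
\end{equation}
The maximal regularity class of the fluid is
\[
\F_\mu=\bigl(\rH^1_\mu(\Ls)\cap\rL^2_\mu(\rH^2(\Omega_f)^3)\cap\rC_\mu(V)\bigr)\times\rL^2_\mu(\rH^1(\Omega_f)).
\]

\begin{lem}\label{lem:fluid}
Let $\bu\in\rL^2_\mu(V)$ solve $\rho_f\bu'+S\bu=N^*h$ with $\bu(0)=\bu_0\in V$.
\begin{enumerate}[(a)]
\item If $h\in\rL^2_\mu(\Hp^{1/2})$, then $\|(\bu,\pi)\|_{\F_\mu}\le C(\|\bu_0\|_V+\|h\|_{\rL^2_\mu(\Hp^{1/2})}+\|\bu\|_{\rL^2_\mu(V)})$.
\item If $h\in\rL^2_\mu(\Hp^1)$, then $N\bu\in\rL^1_\mu(\Hp^2)+\rL^2_\mu(\Hp^2)$.
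\end{enumerate}
\end{lem}

\begin{proof}
We have $\bu'+S_\mu\bu=\bff$ with $\bff=N^*h/\rho_f+(\mu+1)\bu$. Part (a) follows from Lemma~\ref{lem:N}, estimate \eqref{eq:mr} and Lemma~\ref{lem:stat}. For (b), write $\bu=e^{-tS_\mu}\bu_0+\by$. By Lemma~\ref{lem:N} and \eqref{eq:smooth}, $Ne^{-tS_\mu}\bu_0\in\rL^1_\mu(\Hp^2)$. Since $\Lambda^{1/2}\bff\in\rL^2_\mu(\Ls)$, estimate \eqref{eq:mr} applies to $\Lambda^{1/2}\by$. Finally, $\|N\by\|_{\Hp^2}\le C\|S\Lambda^{1/2}\by\|$.
\end{proof}

\subsection{Main result for the periodic plate}
\

For $s\ge0$, let
\[
\cX^s=\bigl(\Hp^{s+2}\times\Hp^s\times\Hp^s\times\Hp^s\times V\bigr)\cap\cH.
\]

\begin{thm}[{\bf Strong well-posedness and decay, uniformly in $\eps$}]\label{thm:per}
Consider case (P). Let $\eps\in[0,1]^2$, $0\le\mu<\mu_*(\eps)$ and $\frac12\le s\le2$. For $X_0\in\cX^s$ and $g\in\rL^2_\mu(\Hp^s)$, problem \eqref{eq:sys}--\eqref{eq:bc} has a unique global solution, and
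\begin{equation}\label{eq:main}
\begin{aligned}
&\|w\|_{\E_\mu(\Hp^{s+2})}+\|(v,p,r)\|_{\E_\mu(\Hp^s)}+\|\del_t(v,p,r)\|_{\rL^2_\mu(\Hp^{s-2})}+\|(\bu,\pi)\|_{\F_\mu}\\
&\qquad+\sqrt{\eps_1}\,\|v\|_{\rL^2_\mu(\Hp^{s+2})}+\sqrt{\eps_2}\,\|p\|_{\rL^2_\mu(\Hp^{s+1})}\le C\bigl(\|X_0\|_{\cX^s}+\|g\|_{\rL^2_\mu(\Hp^s)}\bigr).
\end{aligned}
\end{equation}
If $\mu<\mu_0$, then $C$ does not depend on $\eps$. For $s=2$ the solution is strong: every term of \eqref{eq:sys} belongs to $\rL^2_\mu(\rL^2)$, and \eqref{eq:bc} holds in the sense of traces.
\end{thm}

\begin{proof}
Let $X$ be the weak solution.

\step{1}{Removal of the initial velocity.}
Put $\bz=e^{-tS_\mu}\bu_0$ and $Y=X-(0,0,0,0,\bz)$. Then $Y$ is the weak solution of
\begin{equation}\label{eq:lift}
Y'=\cA_\eps Y+F(g)+F_{\bz},\qquad F_{\bz}=\bigl(0,0,-N\bz/c,0,(\mu+1)\bz\bigr),
\end{equation}
with $Y(0)=(w_0,v_0,p_0,r_0,0)$. By Lemma~\ref{lem:N} and \eqref{eq:smooth},
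\[
\|\Lambda^sF_{\bz}(t)\|_\cH\le C\|\Lambda^{5/2}\bz(t)\|\le Ct^{-3/4}e^{-(\mu+1)t}\|\bu_0\|_V .
\]
So $\Lambda^sF_{\bz}\in\rL^1_\mu(\cH)$. Also, $\Lambda^sY(0)\in\cH$ and $\Lambda^sF(g)=F(\Lambda^sg)\in\rL^2_\mu(\cZ_\eps')$.

\step{2}{The plate.}
The Fourier projections commute with $\cA_\eps$. By uniqueness, the weak solution with the differentiated data of Step~1 has the same Fourier modes as $\Lambda^sY$, so the two coincide. Corollary~\ref{cor:inhom} bounds $\Lambda^sY$ in $\E_\mu(\cH)\cap\rL^2_\mu(\cZ_\eps)$. This gives the first two and the last two terms on the left of \eqref{eq:main}. The same corollary, applied to $X$, bounds $\bu$ in $\rL^2_\mu(V)$. The time derivatives of $v,p,r$ are now estimated from \eqref{eq:sys}.

\step{3}{The fluid.}
Since $s\ge\frac12$, Step~2 bounds $h=p-g$ in $\rL^2_\mu(\Hp^{1/2})$. Lemma~\ref{lem:fluid}(a) completes the proof.
\end{proof}

For $s=2$, Theorem~\ref{thm:per} requires of $w_0,v_0,\bu_0$ what \cite[Thm.~5.13]{BCST} does. It requires more spatial regularity of $p_0,r_0$ and $g$. Without regularization, this cannot be avoided.

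\begin{prop}\label{prop:nec}
Consider case (P) with $\eps=0$. Suppose that a weak solution on $(0,T)$ satisfies
\[
w\in\rL^2(\Hp^4),\qquad v,p\in\rL^2(\Hp^2),\qquad\bu\in\rH^1(\Ls)\cap\rL^2(\rH^2(\Omega_f)^3).
\]
\begin{enumerate}[(a)]
\item If $g\in\rL^2(0,T;\Hp^2)$, then $X_0\in\cX^2$.
\item If $X_0=0$ and $g=\chi(t)g_0$ with $0\ne\chi\in\rL^2(0,T)$ and $g_0\in\rL^2$, then $g_0\in\Hp^2$.
\end{enumerate}
\end{prop}

\begin{proof}
We may use Lemma~\ref{lem:fluid}(b) on $(0,T)$, by taking $\mu=0$ and extending $h$ by zero.

(a) The regularity of $\bu$ implies $\bu\in\rC([0,T];V)$, so $\bu_0\in V$. Hence $N\bu\in\rL^1(\Hp^2)$. The fourth and third equations of \eqref{eq:sys} give
\[
r-e^{-\kappa t/c}r_0\in\rC([0,T];\Hp^2),\qquad\del_t(cp-Bw)+6\kappa r\in\rL^1(\Hp^2).
\]
Integrate the second relation against a nonnegative bump function in $t$. Since $cp-Bw\in\rL^2(\Hp^2)$, we get $r_0\in\Hp^2$. Thus, with $U=(w,v,p,r,0)$, we have $\Lambda^2U(t_0)\in\cH$ for some $t_0\in(0,T)$.

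Let $P_n$ project onto the modes $|\xi|\le n$, and let $e_n=\|\Lambda^2P_nU\|_\cH$. On states with zero fluid component, $\cD_0\le C\|\cdot\|_\cH^2$. The first four equations of \eqref{eq:sys} therefore give
\[
|e_n'|\le C\bigl(e_n+\|g\|_{\Hp^2}+\|N\bu\|_{\Hp^2}\bigr).
\]
Gronwall's inequality, applied backward from $t_0$, bounds $e_n(0)$ independently of $n$. Hence $X_0\in\cX^2$.

(b) The third and fourth equations give
\[
\del_t(cp-Bw-6cr)=-\kappa p-N\bu,\qquad g=\tfrac c\kappa\del_tr+r+\tfrac12p.
\]
Suppose that $N\bu\in\rL^1(\Hp^\sigma)$ for some $\sigma\le2$. The first identity gives $r\in\rL^2(\Hp^\sigma)$, and the second, tested in time, gives $g_0\in\Hp^\sigma$. The trace theorem allows $\sigma=\frac32$. Then $p-g\in\rL^2(\Hp^1)$, and Lemma~\ref{lem:fluid}(b) allows $\sigma=2$.
\end{proof}

When both parameters are positive, we recover the regularity class of \cite[Thm.~5.13]{BCST} without the hypothesis $e^{\mu t}g\in\rH^{1/4}(\R_+;\rL^2)$ made there.

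\begin{cor}\label{cor:reg}
Consider case (P) with $\eps_1,\eps_2>0$, and let $0\le\mu<\min\{\mu_*(\eps),d/\eps_1\}$. The solution satisfies
\[
w\in\rH^1_\mu(\Hp^4),\quad v,p,r\in\rH^1_\mu(\rL^2),\quad p\in\rL^2_\mu(\Hp^2),\quad(\bu,\pi)\in\F_\mu
\]
if and only if $X_0\in\Hp^4\times\Hp^2\times\Hp^1\times\rL^2\times V$ and $g\in\rL^2_\mu(\Hp^{1/2})$.
\end{cor}

\begin{proof}
Necessity follows by taking traces at $t=0$ and in \eqref{eq:bc}. For sufficiency, Corollary~\ref{cor:inhom} gives $w,v\in\rL^2_\mu(\Hp^2)$, $p\in\rL^2_\mu(\Hp^1)$, $r\in\rL^2_\mu(\rL^2)$ and $\bu\in\rL^2_\mu(V)$. So $r\in\rH^1_\mu(\rL^2)$, and $(\bu,\pi)\in\F_\mu$ by Lemma~\ref{lem:fluid}(a). Since $c\del_tp-\eps_2\Delta p\in\rL^2_\mu(\rL^2)$, (A3) gives the claim for $p$. The function $\psi=dw+\eps_1v$ satisfies
\[
\tfrac\rho{\eps_1}\del_t\psi+\Delta^2\psi=\tfrac{\rho d}{\eps_1}v-\gamma w-Bp\in\rL^2_\mu(\rL^2),\qquad\psi(0)\in\Hp^2.
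\]
By (A3), $\psi\in\rH^1_\mu(\rL^2)\cap\rL^2_\mu(\Hp^4)$. Solving $\eps_1\del_tw+dw=\psi$ gives the claims for $w$ and $v$.
\end{proof}

\begin{rem}\label{rem:gamma}
If $\gamma=0$ in case (P), constant displacements are steady states. Our proofs apply unchanged to the part of the solution with zero horizontal mean, on which $\|\Delta w\|$ is a norm. The mean of $N\bu$ vanishes. So the mean of $\bu$ follows the free Stokes evolution, and the means of $(v,p,r)$ solve a closed $3\times3$ system. This system is stable: by \eqref{eq:diss}, an eigenvector with $\Rep\lambda\ge0$ has $p=r=0$, and then $v=0$ by the third equation. Hence, for small $\mu>0$, estimate \eqref{eq:main} holds with $w$ replaced by $w-w_\infty$ for a constant $w_\infty$.
\end{rem}

\subsection{Main result for the clamped plate}
\

We now turn to the original model, with none of the three additional assumptions.

\begin{thm}[{\bf Strong well-posedness and decay for the original model}]\label{thm:cl}
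Consider case (C), and let $0\le\mu<\mu_*(0)$. Assume that
\[
w_0\in\rH^4(\Gamma)\cap\rH^2_0(\Gamma),\quad v_0\in\rH^2_0(\Gamma),\quad p_0,r_0\in\rH^2(\Gamma),\quad\bu_0\in V,\quad g\in\rL^2_\mu(\Hp^2).
\]
\begin{enumerate}[(a)]
\item Problem \eqref{eq:sys}--\eqref{eq:bc} has a unique global solution. It is strong, in the sense that
\[
v\in\E_\mu(\rH^2_0(\Gamma)),\quad\del_tv,\ \Delta(d\Delta w+ap)\in\E_\mu(\rL^2),\quad p,r\in\rH^1_\mu(\rL^2),\quad\bu\in\rH^1_\mu(\Ls)\cap\E_\mu(V).
\]
For every $\delta\in(0,\frac12]$, moreover,
\[
\begin{gathered}
w\in\E_\mu(\rH^{7/2-\delta}(\Gamma)),\qquad p,r\in\E_\mu(\rH^{3/2-\delta}(\Gamma)),\\
\bu\in\rL^2_\mu(\rH^{2-\delta}(\Omega_f)^3),\qquad\pi\in\rL^2_\mu(\rH^{1-\delta}(\Omega_f)).
\end{gathered}
\]
All these norms are bounded by a constant times those of the data. In particular, \eqref{eq:sys} holds almost everywhere, with $d\Delta^2w+a\Delta p$ read as one term, and \eqref{eq:bc} holds in the sense of traces.
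\item We have $(\bu,\pi)\in\F_\mu$ if and only if $p(t)\in\Hp^1$ for almost every $t$. In that case also $w\in\E_\mu(\rH^4(\Gamma))$ and $p,r\in\E_\mu(\rH^2(\Gamma))$. This happens, for instance, if the data are invariant under the reflections $x\mapsto L-x$ and $y\mapsto L-y$.
\item One cannot take $\delta=0$ in (a). For every $T>0$ there is $v_0\in\rC_c^\infty(\Gamma)$ such that the solution with $X_0=(0,v_0,0,0,0)$ and $g=0$ has $\bu\notin\rL^2(0,T;\rH^2(\Omega_f)^3)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X$ be the weak solution, and let $J=S^{-1}N^*\colon\rL^2\to V$.

\step{1}{Time regularity.}
Let $\bz=\bz_1+\bz_2$, where $\bz_1=e^{-tS_\mu}(\bu_0-Jp_0)$ and
\[
\bz_2'+S_\mu\bz_2=-\tfrac1{\rho_f}N^*g-\tfrac{6\kappa}cJg,\qquad\bz_2(0)=0.
\]
With $F_{\bz}$ as in \eqref{eq:lift}, the function $Y=X-(0,0,0,0,\bz)$ solves
\[
Y'=\cA_0Y+\tilde F+F_{\bz},\qquad\tilde F=\tfrac\kappa c(0,0,6g,g,6Jg),\qquad Y(0)=(w_0,v_0,p_0,r_0,Jp_0).
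\]
By \eqref{eq:A}, $Y(0)\in\rD(\cA_0)$ and $\tilde F\in\rL^2_\mu(\rD(\cA_0))$.

By Lemma~\ref{lem:N}, estimate \eqref{eq:mr} applies to $\bz$ and to $\Lambda^{1/2}\bz_2$. So $\bz\in\rH^1_\mu(\Ls)\cap\E_\mu(V)$ and $N\bz_2'\in\rL^2_\mu(\rL^2)$. Also, $\|N\bz_1'\|\le C\|S^{5/4}\bz_1\|$, so $N\bz_1'\in\rL^1_\mu(\rL^2)$ by \eqref{eq:smooth}. Hence $F_{\bz}\in\E_\mu(\cH)$ and $F_{\bz}'\in\rL^1_\mu(\cH)+\rL^2_\mu(\cH)$. We apply $\cA_0$ to Duhamel's formula and integrate the term containing $F_{\bz}$ by parts. This gives $Y(t)\in\rD(\cA_0)$ and
\[
\cA_0Y(t)=e^{t\cA_0}\bigl(\cA_0Y(0)+F_{\bz}(0)\bigr)-F_{\bz}(t)+\int_0^te^{(t-s)\cA_0}\bigl(\cA_0\tilde F+F_{\bz}'\bigr)(s)\,ds.
\]
Since $\mu<\mu_*(0)$, we conclude that $Y\in\E_\mu(\rD(\cA_0))$ and $Y'\in\rL^2_\mu(\cH)$. The graph norm of $\cA_0$ controls the norm of $\cV$ and $\|Aw+B^*p\|$. This proves the first display in (a).

\step{2}{An equation for the fluid content.}
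Let $G\colon\rH^{-2}(\Gamma)\to\rH^2_0(\Gamma)$ be the inverse of $\Delta^2$. Then $\Pi=\Delta G\Delta$ is the orthogonal projection of $\rL^2$ onto $\Delta\rH^2_0(\Gamma)$. By (A5), $G$ maps $\rL^2$ boundedly into $\rH^4(\Gamma)$. By interpolation, for $0\le\sigma\le2$, the operator $G\Delta\colon\rH^\sigma(\Gamma)\to\rH^{\sigma+2}(\Gamma)$ is bounded, and so $\Pi$ is bounded on $\rH^\sigma(\Gamma)$. The plate equation reads
\begin{equation}\label{eq:w}
dw=-aG\Delta p+\psi,\qquad\psi=-G(\rho\del_tv+\gamma w+p)\in\E_\mu(\rH^4(\Gamma)).
\end{equation}
Put $M=c+(a^2/d)\Pi$, which is invertible on each $\rH^\sigma(\Gamma)$, and $m=M^{-1}(cp-a\Delta w)$. By \eqref{eq:w},
\[
p=m+b,\qquad b=\tfrac adM^{-1}\Delta\psi\in\E_\mu(\rH^2(\Gamma)).
\]
The two pressure equations become
\begin{equation}\label{eq:ode}
\begin{aligned}
Mm'+4\kappa m+6\kappa r&=v+6\kappa g-4\kappa b-N\bu,\\
12cr'+6\kappa m+12\kappa r&=12\kappa g-6\kappa b,
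\end{aligned}
\end{equation}
with $m(0),r(0)\in\rH^2(\Gamma)$. On the range and on the kernel of $\Pi$, this is a $2\times2$ system with constant coefficients, in which $M$ equals $c+a^2/d$ and $c$, respectively. By the definition of $\nu_0$, both systems have propagators of size $O(e^{-\nu_0t})$. The same is then true of \eqref{eq:ode} on $\rH^\sigma(\Gamma)^2$.

Now $\mu<\nu_0$ by Theorem~\ref{thm:rate}, and all sources other than $N\bu$ lie in $\rL^2_\mu(\rH^2(\Gamma))$. Using \eqref{eq:w} once more, we obtain, for $0\le\sigma\le2$,
\begin{equation}\label{eq:impl}
N\bu\in\rL^1_\mu(\Hp^\sigma)+\rL^2_\mu(\Hp^\sigma)\quad\Longrightarrow\quad p,r\in\E_\mu(\rH^\sigma(\Gamma)),\quad w\in\E_\mu(\rH^{\sigma+2}(\Gamma)).
\end{equation}

\step{3}{Spatial regularity.}
We apply Lemma~\ref{lem:stat} to $S\bu=-\rho_f\bu'+N^*(p-g)$. With $s=0$ it gives $\bu\in\rL^2_\mu(\rH^{3/2})$, so $N\bu\in\rL^2_\mu(\Hp^1)$. By \eqref{eq:impl}, $p\in\E_\mu(\rH^1(\Gamma))$. Since $\rH^{1/2-\delta}(\Gamma)=\Hp^{1/2-\delta}$, we may now take $s=\frac12-\delta$. This gives the claims for $\bu$ and $\pi$, and $N\bu\in\rL^2_\mu(\Hp^{3/2-\delta})$. A second use of \eqref{eq:impl} completes the proof of (a).

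\step{4}{Proof of (b).}
For $f\in\rH^1(\Gamma)$, let $j(f)=f(L,\cdot)-f(0,\cdot)\in\rL^2(0,L)$. Integration by parts gives, for the unnormalized Fourier coefficients,
\[
i\xi_1\hat f(\xi)=\widehat{\del_xf}(\xi)-\widehat{j(f)}(\xi_2).
\]
If also $f\in\Hp^{1/2}$, then $\sum_{\xi_1\ne0}|\widehat{j(f)}(\xi_2)|^2/|\xi_1|<\infty$ for each $\xi_2$, which forces $j(f)=0$. The same holds in the other direction. Thus $\rH^1(\Gamma)\cap\Hp^{1/2}=\Hp^1$.

Suppose that $\bu\in\rL^2(0,T;\rH^2)$. The momentum equation gives $\pi\in\rL^2(0,T;\rH^1)$, and \eqref{eq:bc} gives $p\in\rL^2(0,T;\Hp^{1/2})$. Therefore
\begin{equation}\label{eq:jump}
\bu\in\rL^2(0,T;\rH^2(\Omega_f)^3)\quad\Longrightarrow\quad p(t)\in\Hp^1\text{ for almost every }t\in(0,T).
\end{equation}
Conversely, if $p(t)\in\Hp^1$ for almost every $t$, then $p-g\in\rL^2_\mu(\Hp^1)$. Both parts of Lemma~\ref{lem:fluid} apply, and so does \eqref{eq:impl} with $\sigma=2$. For symmetric data, $p(t)$ is symmetric by uniqueness, so its traces on opposite edges agree.

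\step{5}{Proof of (c).}
Let $g=0$ and $X_0=(0,v_0,0,0,0)$. By (a), the linear map $v_0\mapsto j(p(\cdot))$ is bounded from $\rH^2_0(\Gamma)$ to $\rC([0,T];\rL^2(0,L))$. We claim that it is not zero.

Take $v_0=x^3(L-x)^2y^2(L-y)^2$, for which $j(\Delta v_0)=2L^3y^2(L-y)^2\ne0$. Then $X_0\in\rD(\cA_0)$, and $X'$ is the solution with initial value $\cA_0X_0=(v_0,0,Bv_0/c,0,0)$. This value satisfies the hypotheses of the theorem, so $\del_tp\in\rC([0,T];\rH^1(\Gamma))$. Consequently,
\[
j(p(t))=\tfrac ac\,t\,j(\Delta v_0)+o(t)\qquad(t\to0),
\]
which proves the claim. By density, the map is nonzero at some $v_0\in\rC_c^\infty(\Gamma)$. For this datum, $j(p(t))\ne0$ on a subinterval of $(0,T)$, and \eqref{eq:jump} gives (c).
\end{proof}

\section{The inviscid limit}\label{sec:limit}

In this section, we consider case (P). We denote by $X^\eps$ the solution with parameter $\eps$ and with data $(X_0,g)$ that do not depend on $\eps$.

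\begin{thm}[{\bf Convergence at the optimal rate}]\label{thm:limit}
Let $0\le\mu<\mu_0$.
\begin{enumerate}[(a)]
\item For $X_0\in\cX^2$, $g\in\rL^2_\mu(\Hp^2)$ and $\eps\in[0,1]^2$,
\[
\|X^\eps-X^0\|_{\E_\mu(\cH)}\le C(\sqrt{\eps_1}+\eps_2)\bigl(\|X_0\|_{\cX^2}+\|g\|_{\rL^2_\mu(\Hp^2)}\bigr).
\]
Moreover, $(X^\eps,\pi^\eps)\to(X^0,\pi^0)$ as $\eps\to0$ in all the norms on the first line of \eqref{eq:main}, with $s=2$.
\item There is $c_1>0$ with the following property. For each $\eps\in[0,1]^2$ there is $X_0\in\cX^2\setminus\{0\}$ such that, with $g=0$,
\[
\sup_{t\ge0}\|X^\eps(t)-X^0(t)\|_\cH\ge c_1(\sqrt{\eps_1}+\eps_2)\|X_0\|_{\cX^2}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Theorem~\ref{thm:per}, $v^0,p^0\in\rL^2_\mu(\Hp^2)$. Hence $X^\eps-X^0$ is the weak solution for $\cA_\eps$ with zero initial value and source
\[
F=\bigl(0,-\eps_1\Delta^2v^0/\rho,\ \eps_2\Delta p^0/c,0,0\bigr).
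\]
For $\Phi\in\cZ_\eps$ we have $(F,\Phi)_\cH=-\eps_1(\Delta v^0,\Delta\Phi_2)+\eps_2(\Delta p^0,\Phi_3)$. Therefore
\[
\|F\|_{\cZ_\eps'}\le C\bigl(\sqrt{\eps_1}\|\Delta v^0\|+\eps_2\|\Delta p^0\|\bigr),
\]
and the estimate follows from Corollary~\ref{cor:inhom} and \eqref{eq:main}.

Since \eqref{eq:main} is uniform in $\eps$, it suffices to prove the strong convergence for data with finitely many Fourier modes, which are dense. The solutions then have the same modes. So the estimate just proved gives the convergence of $w,v,p,r$ in $\E_\mu(\Hp^\sigma)$ for every $\sigma$, and Corollary~\ref{cor:inhom} gives that of $\bu$ in $\rL^2_\mu(V)$. The time derivatives of $v,p,r$ converge by \eqref{eq:sys}. Finally, Lemma~\ref{lem:fluid}(a) with $h=p^\eps-p^0$ gives convergence in $\F_\mu$.

(b) Let $\eta=\sqrt{\eps_1}+\eps_2$; we may assume $\eta>0$. Take $X_n$ and $\omega_n$ from Lemma~\ref{lem:high}(b), so that $\|v_n\|,\|p_n\|\ge2c_2>0$ for large $n$. Put $\zeta=1+i\omega_n$ and $X_0=(\zeta-\cA_0)X_n$. This datum is bounded in $\cH$ uniformly in $n$, and its fluid component $(1+\nu_\infty)\bu_n$ is bounded in $V$. It belongs to the mode $(2\pi n/L,0)$, so $\|X_0\|_{\cX^2}\le Cn^2$.

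The vector $Y=(\zeta-\cA_\eps)^{-1}X_0$ belongs to the same mode. By \eqref{eq:diss}, $\|Y\|_\cH^2+\cD_\eps(Y)=\Rep(X_0,Y)_\cH$, and hence
\[
\sqrt{\eps_1}\,n^2\|Y_2\|+\sqrt{\eps_2}\,n\|Y_3\|\le C.
\]
Choose $n=\lceil M_0\eta^{-1/2}\rceil$. Then $n\ge M_0/\sqrt2$, and one of $\sqrt{\eps_1}n^2$ and $\eps_2n^2$ is at least $M_0^2/2$. If $M_0$ is large, independently of $\eps$, it follows that $\|Y_2\|\le c_2$ or $\|Y_3\|\le c_2$. Thus $\|X_n-Y\|_\cH\ge c_3>0$. On the other hand,
\[
X_n-Y=\int_0^\infty e^{-\zeta t}\bigl(X^0(t)-X^\eps(t)\bigr)\,dt .
\]
Since $\Rep\zeta=1$, we get $\sup_t\|X^\eps(t)-X^0(t)\|_\cH\ge c_3$, while $\|X_0\|_{\cX^2}\le Cn^2\le C'/\eta$.
\end{proof}

\section{Conclusion}

We have shown that transverse filtration is enough to make the Stokes--Kirchhoff system of \cite{BCST} exponentially stable, apart from the explicit resonant modes of a periodic plate. Neither regularization is needed for global strong solutions, and both can be removed at the sharp rate $\sqrt{\eps_1}+\eps_2$. What is lost in the limit is smoothing. The semigroup is no longer analytic, and the decay rate cannot exceed
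\[
\nu_\infty=\frac{24\,\kappa^p(\alpha^p)^2}{H^2c_0^p\bigl(12c_0^pD+(\alpha^p)^2\bigr)},
\]
whatever the viscosity of the fluid. For the clamped plate, the only obstruction to $\rH^2$-regularity of the flow is a mismatch of the pressure jump on opposite edges, and this mismatch does occur. All our results concern the linear problem with a fixed interface. The nonlinear problem with a moving interface, proposed in \cite{BCST}, is not treated here.

\appendix

\section{Supplemental Material}

Besides basic semigroup theory \cite{Paz} and the trace and interpolation theory of Sobolev spaces \cite{Gri}, we have used the following known results.

\begin{enumerate}[({A}1)]
\item \emph{The Gearhart--Pr\"uss theorem} \cite{Pru}. The growth bound of a $\rC_0$-semigroup on a Hilbert space is the infimum of all $\sigma\in\R$ such that the resolvent of its generator exists and is uniformly bounded on $\{\Rep\lambda>\sigma\}$.

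\item A generator with maximal $\rL^m$-regularity for some $m\in(1,\infty)$ generates an analytic semigroup \cite[Prop.~3.5.2]{PS}. On any vertical line, the resolvent of such a generator exists for large $|\Imp\lambda|$ and is $O(|\lambda|^{-1})$ \cite[Sec.~2.5]{Paz}.

\item Let $P\ge0$ be self-adjoint on a Hilbert space $E$, and let $\mu\ge0$. For $f\in\rL^2_\mu(E)$ and $y_0\in\rD(P^{1/2})$, the solution of $y'+(P+\mu+1)y=f$, $y(0)=y_0$, belongs to $\rH^1_\mu(E)\cap\rL^2_\mu(\rD(P))\cap\E_\mu(\rD(P^{1/2}))$ and depends boundedly on the data. This follows by testing the equation for $e^{\mu t}y$ with $(P+1)e^{\mu t}y$. The same regularity therefore holds for any solution $y\in\rL^2_\mu(E)$ of $y'+Py=f$, $y(0)=y_0$.

\item \emph{Bogovski\u{\i}'s theorem} \cite[Thm.~III.3.1]{Gal}. On a bounded Lipschitz domain, every $\rL^2$ function of mean zero is the divergence of a vector field in $\rH^1_0$.

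\item \emph{Regularity of the clamped plate} \cite[Thm.~2]{BR}. On a convex polygon whose angles are all smaller than $126^\circ$, the solution $w\in\rH^2_0$ of $\Delta^2w=f\in\rL^2$ satisfies $\|w\|_{\rH^4}\le C\|f\|_{\rL^2}$. In particular, this holds on a square.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABB}
F.~Ammar-Khodja, A.~Bader, and A.~Benabdallah, \emph{Dynamic stabilization of systems via decoupling techniques}, ESAIM Control Optim.~Calc.~Var., 4 (1999), 577--593.

\bibitem{AGW}
G.~Avalos, E.~Gurvich, and J.~T.~Webster, \emph{Weak and strong solutions for a fluid-poroelastic-structure interaction via a semigroup approach}, Math.~Methods Appl.~Sci., 48 (2025), 4057--4089.

\bibitem{AL}
G.~Avalos and I.~Lasiecka, \emph{Exponential stability of a thermoelastic system without mechanical dissipation}, Rend.~Istit.~Mat.~Univ.~Trieste, 28 suppl.~(1997), 1--28.

\bibitem{ARW}
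G.~Avalos, G.~Richard, and J.~T.~Webster, \emph{Semigroup solutions for a multilayered filtration system}, arXiv:2602.01403.

\bibitem{AW}
G.~Avalos and J.~T.~Webster, \emph{Uniqueness of weak solutions for Biot-Stokes interactions}, Pure Appl.~Anal., 7 (2025), 1111--1139.

\bibitem{Bea}
J.~T.~Beale, \emph{The initial value problem for the Navier--Stokes equations with a free surface}, Comm.~Pure Appl.~Math., 34 (1981), 359--392.

\bibitem{BHR}
T.~Binz, M.~Hieber, and A.~Roy, \emph{Strong well-posedness of a fluid--poro-viscoelastic interaction problem: an approach by spectral analysis}, arXiv:2605.31322.

\bibitem{BR}
H.~Blum and R.~Rannacher, \emph{On the boundary value problem of the biharmonic operator on domains with angular corners}, Math.~Methods Appl.~Sci., 2 (1980), 556--581.

\bibitem{BCMW}
L.~Bociu, S.~\v{C}ani\'c, B.~Muha, and J.~T.~Webster, \emph{Multilayered poroelasticity interacting with Stokes flow}, SIAM J.~Math.~Anal., 53 (2021), 6243--6279.

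\bibitem{BCST}
F.~Brandt, S.~\v{C}ani\'c, A.~Scharf, and J.~Tamba\v{c}a, \emph{A fully averaged poroelastic Kirchhoff plate interacting with an incompressible, viscous fluid: analysis and numerical simulation}, arXiv:2605.17496.

\bibitem{Gal}
G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{Gri}
P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{GW}
E.~Gurvich and J.~T.~Webster, \emph{Weak solutions for a poro-elastic plate system}, arXiv:2103.07569.

\bibitem{HL}
J.~Hao and Z.~Liu, \emph{Stability of an abstract system of coupled hyperbolic and parabolic equations}, Z.~Angew.~Math.~Phys., 64 (2013), 1145--1159.

\bibitem{HLY}
J.~Hao, Z.~Liu, and J.~Yong, \emph{Regularity analysis for an abstract system of coupled hyperbolic and parabolic equations}, J.~Differential Equations, 259 (2015), 4763--4798.

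\bibitem{MMT}
R.~Marchand, T.~McDevitt, and R.~Triggiani, \emph{An abstract semigroup approach to the third-order Moore--Gibson--Thompson partial differential equation arising in high-intensity ultrasound: structural decomposition, spectral analysis, exponential stability}, Math.~Methods Appl.~Sci., 35 (2012), 1896--1929.

\bibitem{MCM}
A.~Marciniak-Czochra and A.~Mikeli\'c, \emph{A rigorous derivation of the equations for the clamped Biot-Kirchhoff-Love poroelastic plate}, Arch.~Ration.~Mech.~Anal., 215 (2015), 1035--1062.

\bibitem{Paz}
A.~Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{Pru}
J.~Pr\"uss, \emph{On the spectrum of $C_0$-semigroups}, Trans.~Amer.~Math.~Soc., 284 (1984), 847--857.

\bibitem{PS}
J.~Pr\"uss and G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

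\end{thebibliography}
\end{document}
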